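\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\parskip=8pt

\title[Single exponential estimate for the Euler equation]
{A short proof of the single exponential estimate and the blowup rate
of Chen and Pavlovi\'c for the 3D incompressible Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the single exponential bound of Chen and
Pavlovi\'c on the $H^s(\R^3)$ norm, $s>\frac52$, of solutions to the incompressible
Euler equations. The proof rests on one estimate for the flux of energy past a smooth
frequency cutoff. It uses no singular integrals, paraproducts or fractional Leibniz
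rules. The lower bound on the blowup rate follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of a Beale-Kato-Majda type
estimate due to Chen and Pavlovi\'c \cite{chpa}.

The estimate concerns the Euler equations on $\R^3$,
\begin{equation}\label{euler}
   \partial_t u + (u\cdot\nabla)u + \nabla p \, = \, 0 \,, \qquad
   \nabla\cdot u \, = \, 0 \,, \qquad
   u(\cdot,0) \, = \, u_0 \, \neq \, 0 \,,
\end{equation}
and solutions in the class
\begin{equation}\label{class}
   C([0,T];H^s)\cap C^1([0,T];H^{s-1}) \,, \qquad s>\tfrac52 \,.
\end{equation}
We use the norm $\|f\|_{H^s}=\|\langle\xi\rangle^s\widehat f\,\|_{L^2}$, where
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and the Fourier transform is unitary.
We write $Du=[\partial_iu_j]_{ij}$ and $\omega=\nabla\wedge u$. The letter $C$ denotes
absolute constants.

Beale, Kato and Majda \cite{bekama} showed that a smooth solution persists as long as
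$\int_0^t\|\omega\|_{L^\infty}\,d\tau$ is finite, with a bound on $\|u(t)\|_{H^s}$ that is
doubly exponential in this integral. One exponential suffices if the vorticity is measured
instead by Constantin's length scale \cite{co}. Given $L>0$ and $\delta>0$, this is
\begin{equation}\label{ell}
   \ell_\delta(t) \, = \, \min\Big\{ L \,,\,
   \Big(\frac{\|u_0\|_{L^2}}{\|\omega(t)\|_{C^\delta}}\Big)^{\frac{2}{2\delta+5}} \Big\} \,,
   \qquad
   \|\omega\|_{C^\delta} \, = \, \sup_{0<|x-y|<L}\frac{|\omega(x)-\omega(y)|}{|x-y|^\delta} \,.
\end{equation}
The main theorem of \cite{chpa} reads as follows.

\begin{theorem}\label{thm-1}
Let $\delta>0$ and $s=\frac52+\delta$. Suppose that $u$ solves \eqref{euler} in the class
\eqref{class}, and that $\ell_\delta^{-5/2}$ is integrable on $[0,T]$. Then, for $0\le t\le T$,
\begin{equation}\label{main}
   \|u(t)\|_{H^s} \, \le \, \|u_0\|_{H^s}\,
   \exp\Big[ \, \frac C\delta\,\|u_0\|_{L^2}\int_0^t\ell_\delta(\tau)^{-\frac52}\,d\tau \, \Big] \,,
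\end{equation}
where $C$ is an absolute constant.
\end{theorem}

As in \cite{chpa}, the theorem is the combination of two estimates. The simplification lies
in their proofs, chiefly in the second.

\begin{enumerate}
\item[{\bf Step 1}] The gradient bound
$\|Du\|_{L^\infty}\le C\delta^{-1}\|u_0\|_{L^2}\,\ell_\delta^{-5/2}$.
In \cite{chpa}, the Calder\'on-Zygmund kernels for the symmetric and antisymmetric parts of
$Du$ are computed, and then estimated near and far from the origin. We apply the fundamental
theorem of calculus to Gaussian averages of $Du$.
\\

\item[{\bf Step 2}] The energy bound
\begin{equation}\label{intro-energy}
   \|u(t)\|_{H^s} \, \le \, \|u_0\|_{H^s}\,
   \exp\Big[ \, C_s\int_0^t\|Du(\tau)\|_{L^\infty}\,d\tau \, \Big]
\end{equation}
for non-integer $s$. This is where the difficulty lies. In \cite{chpa} it is deduced, for an
equivalent Besov norm, from a paraproduct estimate quoted from Planchon \cite{pl}. The other
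usual route is the Kato-Ponce commutator estimate \cite{kapo}, whose proofs rest on the
Coifman-Meyer theorem or on paraproducts. We consider instead the energy $E_N$ above a smooth
cutoff at frequency $N$. Splitting $u$ into just two pieces, we show that
\begin{equation}\label{intro-tail}
   |\partial_tE_N| \, \le \, C\,\|Du\|_{L^\infty}\,E_{N/4} \,.
\end{equation}
This inequality does not involve $s$. Integrating it against $N^{2s-1}dN$ gives
\eqref{intro-energy} for the $H^s$ norm itself, with no loss from an equivalence of norms and
no need to regularize the solution.
\end{enumerate}

The individual devices have a history. Step 1 is the classical heat kernel approach to
H\"older estimates; see \cite[Chapter 2]{bachda} for related material. The energy flux past a
smooth cutoff is the central object in the work on Onsager's conjecture by Constantin, E and
Titi \cite{coeti} and by Cheskidov, Constantin, Friedlander and Shvydkoy \cite{ccfs}.
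Moving a velocity increment onto the gradient of a mollifier is the mechanism of the
Friedrichs and DiPerna-Lions commutator lemma \cite{dili}; see also \cite{duro}.

The closest antecedent of Step 2 known to us is a computation in Section 3 of Ri's preprint
\cite{ri}, none of whose conclusions is used here. There, the energy above a sharp cutoff $N$
is estimated in terms of the energy above $N/2$, and the results are summed with power weights.
The coefficient in that estimate contains $N$ times the supremum of the low frequency part of
$u$, which $\|Du\|_{L^\infty}$ does not control. In \eqref{intro-tail}, the smooth cutoff and a
symmetrization remove this term.

The second result of \cite{chpa} is a lower bound on the blowup rate. We obtain it on the whole
interval of existence, with explicit dependence on the energy.

\begin{theorem}\label{thm-2}
Let $\delta>0$ and $s=\frac52+\delta$. Suppose that the maximal interval on which a solution
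$u$ of \eqref{euler} exists in the class \eqref{class} is $[0,T^*)$, with $T^*<\infty$. Then,
for $0\le t<T^*$,
\begin{equation}\label{rate}
   \|u(t)\|_{H^s} \, \ge \, c_\delta\,\|u_0\|_{L^2}^{-\frac25\delta}\,
   \Big(\frac1{T^*-t}\Big)^{1+\frac25\delta} \,,
\end{equation}
where $c_\delta>0$ depends only on $\delta$.
\end{theorem}

The recursion by which \cite{chpa} derives this rate is already known to be unnecessary.
Cortissoz and Montero \cite{como}, following Robinson, Sadowski and Silva \cite{rosasi},
obtained it by interpolation, and we do the same. Their energy estimate is elementary, but it
has $\|\widehat{Du}\|_{L^1}$ in place of $\|Du\|_{L^\infty}$ and so does not yield
Theorem \ref{thm-1}.

Finally, for integer $s$, Ponce \cite{po} showed that $Du$ can be replaced by its symmetric part
in \eqref{intro-energy}. It is noted in \cite{chpa} that the method used there does not give
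this for fractional $s$. Ours does, as we show in the Appendix, which is not needed for the two
theorems.

\section{Proof of Theorem \ref{thm-1}}

Let $(\cdot,\cdot)$ be the $L^2$ inner product. If $u\in H^s$ with $s>\frac52$, then $u$ and
$Du$ are bounded and continuous. If moreover $\nabla\cdot u=0$, then $u\cdot\nabla$ is
skew-symmetric on $H^1$. For a solution in the class \eqref{class}, the gradient $\nabla p$ lies
in $L^2$, so that
\begin{equation}\label{weak}
   (\partial_tu,f) \, = \, -(u\cdot\nabla u,f)
   \qquad\text{for all divergence-free } f\in L^2 \,.
\end{equation}
The choice $f=u$ gives $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$.

We begin with the bound on the gradient.

\begin{lemma}\label{lm-grad}
Let $u\in H^s$, $s>\frac52$, be divergence-free. For $\delta>0$ and $0<\ell\le L$,
\begin{equation*}
   \|Du\|_{L^\infty} \, \le \, C\,\ell^{-\frac52}\,\|u\|_{L^2}
   \, + \, \frac C\delta\,\ell^{\delta}\,\|\omega\|_{C^\delta} \,.
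\end{equation*}
\end{lemma}

\begin{proof}
Let $G(y)=(2\pi)^{-3/2}e^{-|y|^2/2}$ and $G_r(y)=r^{-3}G(y/r)$. Since
$\partial_rG_r=r\Delta G_r$ and $-\Delta u=\nabla\wedge\omega$, we have
\begin{equation}\label{heat}
   Du \, = \, D(G_\ell*u) \, + \, \int_0^\ell D\big(\nabla\wedge(G_r*\omega)\big)\,r\,dr \,.
\end{equation}
The first term is bounded by $\|\nabla G_\ell\|_{L^2}\|u\|_{L^2}=C\ell^{-5/2}\|u\|_{L^2}$.

For $r\le L$, cut the segment from $x$ to $x-ry$ into $\lfloor|y|\rfloor+1$ equal pieces, each
shorter than $r$. This shows that
$|\omega(x-ry)-\omega(x)|\le(1+|y|)\,r^\delta\|\omega\|_{C^\delta}$. As $\partial_i\partial_jG$
has integral zero,
\begin{equation*}
   |\partial_i\partial_j(G_r*\omega)(x)|
   \, = \, \frac1{r^2}\Big|\int\partial_i\partial_jG(y)\,\big(\omega(x-ry)-\omega(x)\big)\,dy\Big|
   \, \le \, C\,r^{\delta-2}\,\|\omega\|_{C^\delta} \,.
\end{equation*}
Hence the integral in \eqref{heat} is bounded by $C\delta^{-1}\ell^\delta\|\omega\|_{C^\delta}$.
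\end{proof}

We turn to the energy bound. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on
$[0,1]$ and $0$ on $[4,\infty)$. For $N>0$, let $S_N$ be the Fourier multiplier with symbol
$\chi(\langle\xi\rangle^2/N^2)$, and set
\begin{equation*}
   Q_N \, = \, 1-S_N \,, \qquad E_N(u) \, = \, (u,Q_Nu) \,.
\end{equation*}
Since $0\le Q_N\le1$, we have $\|Q_Nu\|_{L^2}^2\le E_N(u)$.

The operator $S_N$ is convolution with a real radial kernel $K_N(x)=N^3k_N(Nx)$, where
$\widehat{k_N}(\xi)=(2\pi)^{-3/2}\chi(N^{-2}+|\xi|^2)$. These functions of $\xi$ vanish for
$|\xi|\ge2$, and each of their derivatives is bounded uniformly in $N$. Thus the $k_N$ form a
bounded set in the Schwartz space, and by scaling,
\begin{equation}\label{kernel}
   \|K_N\|_{L^1} \, + \, \big\|\,|x|\,\nabla K_N\big\|_{L^1} \, \le \, C
   \qquad\text{for all } N>0 \,.
\end{equation}

The next lemma is the heart of the proof.

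\begin{lemma}\label{lm-flux}
Let $u\in H^s$, $s>\frac52$, be divergence-free. For every $N>0$,
\begin{equation*}
   |(u\cdot\nabla u,Q_Nu)| \, \le \, C\,\|Du\|_{L^\infty}\,E_{N/4}(u) \,.
\end{equation*}
\end{lemma}

\begin{proof}
Write $u=v+w$, where $v=S_{N/4}u$ and $w=Q_{N/4}u$. Then $\widehat v$ is supported in
$\{\langle\xi\rangle\le N/2\}$. Because
$\langle\xi+\eta\rangle\le\langle\xi\rangle+\langle\eta\rangle$, the Fourier transform of
$v\cdot\nabla v$ is supported in $\{\langle\xi\rangle\le N\}$. So $Q_N$ annihilates both $v$ and
$v\cdot\nabla v$. From $u\cdot\nabla u=v\cdot\nabla v+w\cdot\nabla v+u\cdot\nabla w$, we get
\begin{equation*}
   (u\cdot\nabla u,Q_Nu) \, = \, (w\cdot\nabla v,Q_Nw) \, + \, (u\cdot\nabla w,Q_Nw)
   \, =: \, (I)+(II) \,.
\end{equation*}
Since $Dv=K_{N/4}*Du$, \eqref{kernel} gives $|(I)|\le C\|Du\|_{L^\infty}\|w\|_{L^2}^2$.

By the skew-symmetry of $u\cdot\nabla$, we have $(II)=(w,u\cdot\nabla S_Nw)$. We write this as a
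double integral and exchange $x$ and $y$, using that $\nabla K_N$ is odd:
\begin{align}
   (II) & \, = \, \iint \big[u(x)\cdot\nabla K_N(x-y)\big]\;w(x)\cdot w(y)\,dx\,dy \nonumber\\
   & \, = \, \frac12\iint \big[(u(x)-u(y))\cdot\nabla K_N(x-y)\big]\;w(x)\cdot w(y)\,dx\,dy \,.
   \label{sym}
\end{align}
Now $|u(x)-u(y)|\le\|Du\|_{L^\infty}|x-y|$, so Young's inequality and \eqref{kernel} give
$|(II)|\le C\|Du\|_{L^\infty}\|w\|_{L^2}^2$. Finally, $\|w\|_{L^2}^2\le E_{N/4}(u)$.
\end{proof}

\begin{corollary}\label{cor-energy}
If $u$ solves \eqref{euler} in the class \eqref{class}, then for $0\le t_0\le t\le T$,
\begin{equation*}
   \|u(t)\|_{H^s} \, \le \, \|u(t_0)\|_{H^s}\,
   \exp\Big[ \, C\,16^s\int_{t_0}^t\|Du(\tau)\|_{L^\infty}\,d\tau \, \Big] \,.
\end{equation*}
\end{corollary}

\begin{proof}
By \eqref{weak}, $\partial_tE_N(u)=-2(u\cdot\nabla u,Q_Nu)$. Hence Lemma \ref{lm-flux} implies
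\begin{equation}\label{tail}
   E_N(u(t)) \, \le \, E_N(u(t_0)) \, + \,
   C\int_{t_0}^t\|Du(\tau)\|_{L^\infty}\,E_{N/4}(u(\tau))\,d\tau \,.
\end{equation}
Plancherel's theorem and the substitution $N=\lambda\langle\xi\rangle$ give the identity
\begin{equation*}
   \int_0^\infty E_N(u)\,N^{2s-1}\,dN \, = \, a_s\,\|u\|_{H^s}^2 \,,
   \qquad
   a_s \, = \, \int_0^\infty\big(1-\chi(\lambda^{-2})\big)\,\lambda^{2s-1}\,d\lambda \,.
\end{equation*}
Here $0<a_s<\infty$, because $1-\chi(\lambda^{-2})$ equals $1$ for $\lambda\le\frac12$ and $0$
for $\lambda\ge1$. Replacing $E_N$ by $E_{N/4}$ multiplies the integral by $4^{2s}$. We integrate
\eqref{tail} against $N^{2s-1}dN$, use Tonelli's theorem, and divide by $a_s$, to find
\begin{equation*}
   \|u(t)\|_{H^s}^2 \, \le \, \|u(t_0)\|_{H^s}^2 \, + \,
   C\,16^s\int_{t_0}^t\|Du(\tau)\|_{L^\infty}\,\|u(\tau)\|_{H^s}^2\,d\tau \,.
\end{equation*}
Gronwall's inequality finishes the proof.
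\end{proof}

We can now prove Theorem \ref{thm-1}. By hypothesis, $\ell_\delta(t)>0$ for almost every $t$.
This forces $\delta\le1$: otherwise $\omega(t)$ would be constant at such a time, so that $u(t)$
would be a harmonic field in $L^2$, and hence zero, contrary to $\|u(t)\|_{L^2}=\|u_0\|_{L^2}>0$.

By \eqref{ell}, we have $\ell_\delta\le L$ and
$\ell_\delta^{\,\delta}\,\|\omega\|_{C^\delta}\le\|u_0\|_{L^2}\,\ell_\delta^{-5/2}$.
Lemma \ref{lm-grad} with $\ell=\ell_\delta(t)$ therefore yields
\begin{equation*}
   \|Du(t)\|_{L^\infty} \, \le \, \frac C\delta\,\|u_0\|_{L^2}\,\ell_\delta(t)^{-\frac52}
\end{equation*}
for almost every $t$. Inserting this into Corollary \ref{cor-energy}, with $t_0=0$ and
$s\le\frac72$, we obtain \eqref{main}.
\qed

\section{Lower bound on the blowup rate}

Here we prove Theorem \ref{thm-2}. We use the local existence theorem \cite{kapo}, which played
no role above: for $s>\frac52$, divergence-free data in $H^s$ give rise to a unique solution in
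the class \eqref{class}, with $T>0$ depending only on $s$ and an upper bound for the $H^s$ norm
of the data. Consequently, $\|u(t)\|_{H^s}$ is unbounded as $t\nearrow T^*$.

Splitting the frequencies at $|\xi|=R$ and applying the Cauchy-Schwarz inequality, we have
\begin{equation*}
   \|Du\|_{L^\infty} \, \le \, C\int|\xi|\,|\widehat u(\xi)|\,d\xi
   \, \le \, C\,R^{\frac52}\,\|u_0\|_{L^2} \, + \, C\,\delta^{-\frac12}R^{-\delta}\,\|u\|_{H^s} \,.
\end{equation*}
Let $\theta=\frac5{2s}$. The choice $R^s=\|u\|_{H^s}/\|u_0\|_{L^2}$ gives
\begin{equation}\label{interp}
   \|Du\|_{L^\infty} \, \le \, C_\delta\,\|u_0\|_{L^2}^{1-\theta}\,\|u\|_{H^s}^\theta \,,
\end{equation}
where $C_\delta$ denotes a constant depending only on $\delta$.

Fix $t<T^*$, and let $t'\in(t,T^*)$ be the first later time at which
$\|u(t')\|_{H^s}=2\|u(t)\|_{H^s}$. By Corollary \ref{cor-energy} and \eqref{interp},
\begin{equation*}
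   \log2 \, \le \, C\,16^s\int_t^{t'}\|Du(\tau)\|_{L^\infty}\,d\tau
   \, \le \, C_\delta\,(T^*-t)\,\|u_0\|_{L^2}^{1-\theta}\,\|u(t)\|_{H^s}^\theta \,.
\end{equation*}
Since $1/\theta=1+\frac25\delta$, this is \eqref{rate}.
\qed

\appendix

\section{Inequality \eqref{intro-energy} with the deformation tensor}

Let $Du^+=\frac12(Du+Du^T)$. We show that Lemma \ref{lm-flux}, and therefore
Corollary \ref{cor-energy}, holds with $\|Du^+\|_{L^\infty}$ in place of $\|Du\|_{L^\infty}$.
We keep the notation of the proof of that lemma.

Since $K_N$ is radial, $\nabla K_N(x-y)$ is parallel to $x-y$. Moreover,
\begin{equation*}
   |(u(x)-u(y))\cdot(x-y)| \, \le \, \|Du^+\|_{L^\infty}\,|x-y|^2 \,.
\end{equation*}
Thus \eqref{sym} gives $|(II)|\le C\|Du^+\|_{L^\infty}\|w\|_{L^2}^2$.

In $(I)$, we write $w\cdot\nabla v=Dv^+w+\frac12\zeta\wedge w$, where $\zeta=\nabla\wedge v$.
As $Dv^+=K_{N/4}*Du^+$, the first summand contributes at most
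$C\|Du^+\|_{L^\infty}\|w\|_{L^2}^2$. For the second, we use $(\zeta\wedge w)\cdot w=0$ and
symmetrize once more:
\begin{equation*}
   (\zeta\wedge w,Q_Nw) \, = \,
   -\frac12\iint K_N(x-y)\,\big(\zeta(x)-\zeta(y)\big)\cdot\big(w(x)\wedge w(y)\big)\,dx\,dy \,.
\end{equation*}
By the same scaling as in \eqref{kernel}, $\|\,|x|K_N\|_{L^1}\le CN^{-1}$ and
$\|\nabla K_{N/4}\|_{L^1}\le CN$. The first bound shows that the double integral is at most
$CN^{-1}\|D\zeta\|_{L^\infty}\|w\|_{L^2}^2$ in absolute value. The second, together with the
identity
\begin{equation*}
   \partial_k(\partial_iv_j-\partial_jv_i) \, = \, 2\,\partial_iDv^+_{jk}-2\,\partial_jDv^+_{ik}
\end{equation*}
familiar from Korn's inequality, shows that $\|D\zeta\|_{L^\infty}\le CN\|Du^+\|_{L^\infty}$.
Hence $|(I)|\le C\|Du^+\|_{L^\infty}\|w\|_{L^2}^2$ as well.
\qed

\end{document}
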